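# Morphing Every Graph on the Torus in 2n − 3 Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly how many steps are needed to morph graphs on the flat torus. For every $n\ge4$, any two isotopic geodesic embeddings of an $n$-vertex graph are connected by a morph with at most $2n-3$ parallel linear steps. Some pairs require $2n-3$ steps, even if arbitrary linear steps are allowed. The graph need not be connected, and its faces need not be disks. We also compute a morph with at most $2n$ steps in $O(n^2)$ time, which matches the worst-case size of the output. The best previous result, due to Chambers, Erickson, Lin, and Parsa, gives $O(n)$ steps in $O(n^{1+\omega/2})$ time, and only for essentially 3-connected embeddings.

## 1 Introduction

A morph deforms one drawing of a graph into another while keeping the edges straight and free of crossings. Explicit morphs are usually built from *linear steps*, in which each vertex has constant velocity. A linear step is *parallel* if all these velocities are parallel. We ask which embeddings on the flat torus admit such morphs, how many steps they need, and how quickly the steps can be found.

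### 1.1 Prior Results (and Where They Stop)

Planar morphing goes back to the edge-collapsing argument of Cairns [3]. Alamdari et al. [1], building on Angelini et al. [2] among others, proved that $\Theta(n)$ steps are necessary and sufficient in the plane. Results of Klemz [13] bring the running time of their algorithm to $O(n^2\log n)$.

The closest work to ours is that of Chambers, Erickson, Lin, and Parsa [4]. They morph essentially 3-connected toroidal embeddings using $O(n)$ parallel linear steps in $O(n^{1+\omega/2})$ time, where $\omega$ is the matrix multiplication exponent. Even the recently announced bound $\omega\le9/4$ [16] gives only exponent $2.125$. Their *spring collapse* applies only to drawings in equilibrium under symmetric weights, so they route both inputs through such a drawing, spending six steps on each collapsed vertex. For less connected graphs that drawing can be degenerate, and they leave this case open.

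Erickson and Lin [8] gave a simpler toroidal morph by rescaling and interpolating asymmetric weights; see also Luo, Wu, and Zhu [15]. Luo and Luo [14] use weight interpolation on hyperbolic surfaces. These morphs are not piecewise linear.

### 1.2 Outline of Our Results

After background in Section 2, we describe our recursion in Section 3. In Section 4 we combine the spring collapse of Chambers et al. with the weights of Erickson and Lin, so that the same edge can be collapsed in both inputs. Each input is supported by its own triangulation, and the two triangulations need not be related.

In Section 5 we undo a pair of collapses at a cost of exactly two steps. Section 6 handles the base cases and completes the quadratic-time algorithm (Theorem 6.3). Section 7 saves three more steps, and Section 8 proves the matching lower bound and our main result (Theorem 8.2).

## 2 Background and Definitions

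### 2.1 Toroidal Embeddings

The flat torus is $\mathbb R^2/\mathbb Z^2$. Graphs may have loops and parallel edges, and each edge consists of two opposite *darts*. A *drawing* assigns a position $p(z)\in\mathbb R^2$ to each vertex and an antisymmetric translation vector $\tau(d)\in\mathbb Z^2$ to each dart. The dart is drawn as the geodesic with *displacement*
$$\Delta(d)=p(\mathrm{head}\,d)+\tau(d)-p(\mathrm{tail}\,d).$$
Motions change only $p$.

An *embedding* is an injective drawing. Its *universal cover* is a simple periodic plane graph, so an embedding has at most $3n$ edges. It is *cellular* if all faces are disks, and *contractible* if all its cycles are contractible. A *triangle* is a 3-cycle in the universal cover, and it is *empty* if its interior contains no vertex.

Two embeddings are *isotopic* if a homeomorphism isotopic to the identity carries one to the other. Equivalently, they are joined by a continuous family of topological embeddings; see [7]. Isotopy preserves the cyclic order of darts at each vertex, and the orientation and contents of each triangle.

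Every embedding extends to a geodesic triangulation by greedily adding edges. For cellular embeddings, including all those considered in [4], a triangulation can be computed in linear time [5]. Our running times are for the real RAM with square roots. For non-cellular embeddings, they assume that each input comes with some triangulation and that coordinates can be reduced modulo 1 in constant time. Our bounds on the number of steps need no such assumptions.

### 2.2 Morphs

A *morph* is a continuous family of embeddings. Unless stated otherwise, a *step* is a parallel linear step. We store it as a direction $\sigma\neq0$ and a speed $\mu(z)\in\mathbb R$ for each vertex $z$, which moves by $\mu(z)\sigma$. We often choose coordinates that make $\sigma$ horizontal.

During a horizontal step, signed areas are affine functions of time. So is the horizontal difference between any two points of the lifted graph at equal height. Hence a horizontal step between two embeddings is a morph if and only if both have the same order on every horizontal line. In particular, consecutive horizontal steps can be merged into one.

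A morph is *spanning* if two of its directions are independent. A morph *up to translation* ends at a translate of its target.

**Lemma 2.1.** *If there is a $k$-step morph from $\Gamma_0$ to $\Gamma_1$ up to translation, then there is a spanning morph from $\Gamma_0$ to $\Gamma_1$ with at most $\max\{k,2\}$ steps.*

*Proof.* If the morph is not spanning, merge its steps and add an idle step in another direction. Now write the missing translation as a combination of two independent directions, and add the coefficients to all speeds in those two steps. ∎

The *clearance* of a drawing is the least distance, in the universal cover, from a vertex to another vertex or to a non-incident edge. A motion that starts at an embedding and keeps positive clearance is a morph. The clearance of a triangulation is at least the smallest altitude of a face. Moving every vertex by at most $\eta$ changes the clearance by at most $2\eta$.

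### 2.3 Equilibrium Embeddings

A drawing is in *equilibrium* for positive dart weights $\lambda$ if the *force* $\sum_{\mathrm{tail}\,d=z}\lambda(d)\Delta(d)$ vanishes at every vertex $z$. Opposite darts may have different weights.

**Theorem 2.2** (Gortler, Gotsman, and Thurston [11]; see [15, Theorem 1.3]). *Let $T$ be a topological triangulation of the torus with simple universal cover. Any drawing that is homotopic to $T$ and in equilibrium for some positive weights is an embedding isotopic to $T$.*

The statement in [15] is for simplicial triangulations. The version above follows by passing to a finite cover.

Weights are *balanced* if the total weight entering each vertex equals the total weight leaving it. Erickson and Lin [8] showed that every geodesic triangulation is in equilibrium for some balanced weights, computable in $O(n^{3/2})$ time. They rescale arbitrary equilibrium weights by a positive left null vector of the Laplacian
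$$(Lg)(z)=\sum_{\mathrm{tail}\,d=z}\lambda(d)\bigl(g(z)-g(\mathrm{head}\,d)\bigr).$$
For balanced weights on a connected graph,
$$g^{\mathsf T}Lg=\tfrac12\sum_d\lambda(d)\bigl(g(\mathrm{head}\,d)-g(\mathrm{tail}\,d)\bigr)^2. \tag{1}$$
Thus the kernel of $L$ consists of the constants, and its image consists of the vectors with sum zero.

## 3 Technical Overview

### 3.1 Reductions

An edge $e=uv$ of an embedded graph $G$ is *collapsible* if $u$ has no loop and every triangle through a lift of $e$ is empty. We form $G/e$ by deleting the side $ux$ of each such triangle $uvx$, and then contracting $e$ to a vertex $w$.

A *collapse* of $e$ is a linear motion, parallel to $e$, that is an embedding of $G$ for $0\le t<1$ and an embedding of $G/e$ at $t=1$. At that time $e$ has length zero, and each deleted side $ux$ coincides with $vx$.

A *pocket* is a non-empty triangle whose interior vertices are all isolated. A graph is *terminal* if each vertex is isolated or has a loop. All these properties of edges, triangles, and graphs are invariant under isotopy.

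**Lemma 3.1.** *Every embedding is terminal, has a collapsible edge, or has a pocket.*

*Proof.* Suppose it is not terminal and has no collapsible edge. Some edge has an endpoint without a loop, so some triangle is non-empty. Let $D$ be a non-empty triangle of least area.

Suppose a vertex $u$ inside $D$ has an incident edge $e$. A loop at $u$ would lift to a line crossing the boundary of $D$, so $u$ has no loop. Every triangle through $e$ lies within $D$ and is smaller, so it is empty. Then $e$ is collapsible, a contradiction. Hence $D$ is a pocket. ∎

### 3.2 The Recursion

If there is a collapsible edge, we collapse it in both embeddings, morph the results recursively, and restore the edge using two more steps. If there is a pocket with $m$ vertices, we delete them, recurse, and restore them using $2m-1$ more steps. We morph terminal graphs directly.

The sequence of reductions is purely combinatorial, so we can choose it before computing any coordinates. Every subgraph has a vertex of degree at most 6, so the triangles can be listed, up to translation, in $O(n)$ time by the standard method [6]. Comparing them with the faces, which we read from the triangulation maintained in Section 4, finds each reduction in $O(n)$ time.

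## 4 Scaffolds and Springs

### 4.1 Scaffolds

Let $T$ be a geodesic triangulation containing an embedding $\Gamma$ as a subgraph. Call the vertices of $\Gamma$ *real* and the others *auxiliary*. We call $T$ a *scaffold* if the following hold in the universal cover.

1. Every edge between real vertices belongs to $\Gamma$.
2. Each auxiliary vertex has at most two real neighbors. If it has two, then the three vertices bound a face.

**Lemma 4.1.** *Every embedding has a scaffold of size $O(n)$.*

*Proof.* Start with any triangulation on the real vertices, and refine it twice as follows. Subdivide every edge outside $\Gamma$ at its midpoint, and join the centroid of each face to all vertices on its boundary.

After one round, condition 1 holds and every face has at most two real corners. After the second, only a new centroid can have two real neighbors. These are joined by an edge of $\Gamma$, which bounds a face with that centroid. ∎

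When we delete isolated vertices from $\Gamma$, we simply declare them auxiliary. Both conditions are preserved.

### 4.2 Spring Collapse

**Lemma 4.2.** *Let $T$ be a scaffold for $\Gamma$ with balanced equilibrium weights, and let $e=uv$ be collapsible in $\Gamma$. Then $e$ has a collapse whose result is isotopic to the topological contraction $\Gamma/e$. The result inherits a scaffold with balanced equilibrium weights.*

*Proof.* By conditions 1 and 2, each triangle of $T$ through $e$ is a face of $T$ or a triangle of $\Gamma$. Triangles of the second kind contain only auxiliary vertices, which we remove by Gaussian elimination.

To eliminate a vertex $z$ with total outgoing weight $\Lambda$, take each pair of a dart $d$ entering $z$ and a dart $d'$ leaving $z$. Create a dart with displacement $\Delta(d)+\Delta(d')$ and weight $\lambda(d)\lambda(d')/\Lambda$, discarding it if its displacement is zero. This preserves equilibrium and balance. Once a triangle is emptied, all new darts run along its sides, and we add their weights to those sides.

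Now $e$ lies on exactly two triangles of $T$, both faces. We claim that $T/e$ is a triangulation with simple universal cover. Since $u$ has no loop, two lifted edges acquire the same endpoints in only two ways. Either they form a triangle with a lift of $e$, or they have the form $uv'$ and $vu'$ for two lifts $uv$ and $u'v'$ of $e$. The second case is impossible, because these segments have the same midpoint. In the first case, one of the two edges is deleted in forming $T/e$.

Solve $Lg=\mathbf 1_u-\mathbf 1_v$. By (1), $g(u)-g(v)>0$, so we can put $c=g/(g(u)-g(v))$. Let $\vec e$ be the displacement of $e$ from $v$ to $u$, and move each vertex $z$ linearly by $-c(z)\vec e$.

At the end, $e$ has length zero and the force at $z$ is $(Lc)(z)\,\vec e$. This force vanishes except at $u$ and $v$, where the two forces cancel. Identifying $u$ with $v$ and adding the weights of coincident darts gives a balanced equilibrium drawing of $T/e$. By Theorem 2.2, it is an embedding isotopic to $T/e$.

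The area of each face is affine in time, positive at $t=0$, and nonnegative at $t=1$. Hence $T$ remains embedded for $t<1$. Condition 1 clearly persists. Each face in condition 2 either survives or has its two real corners identified, so condition 2 persists too. ∎

### 4.3 All Collapses in Quadratic Time

Solving one linear system at a time is too slow, so we solve them in batches. The next proof adapts the analysis of nested dissection by Gilbert and Tarjan [10].

**Lemma 4.3.** *Let $L$ be a balanced Laplacian on a connected toroidal graph of size $O(n)$. Any $O(\sqrt n)$ solvable systems with matrix $L$ can be solved in $O(n^{3/2})$ total time.*

*Proof.* Fix one variable to zero and delete its row and column. By (1), the remaining matrix has positive definite symmetric part, so every pivot block below is invertible.

For a connected vertex set $X$, find a separator of size $O(\sqrt{|X|})$ that leaves components of size at most $2|X|/3$ [9]. Eliminate those components recursively, and then eliminate the separator as a block. At that time the separator is coupled only to the set $\partial X$ of outside neighbors of $X$. These neighbors lie in separators of ancestors of $X$, so $|\partial X|=O(\sqrt n)$.

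Let $r$ be a power of $3/2$, and consider the sets $X$ with $r\le|X|<3r/2$. They are disjoint, so there are $O(n/r)$ of them. Summing over larger powers, the separators of their ancestors contain $O(n/\sqrt r)$ vertices. Contracting each $X$ to a point and applying Euler's formula gives $\sum_X|\partial X|=O(n/\sqrt r)$.

Treat the right-hand sides as extra columns. Elimination and back substitution at $X$ require one inversion and
$$O\bigl((1+|\partial X|/\sqrt r)\sqrt{n/r}\bigr)$$
products of square matrices of order $O(\sqrt r)$. Using Strassen's algorithm [18], with exponent $\gamma=\log_2 7<3$, the total cost for this $r$ is
$$O\bigl(n\sqrt r+n^{3/2}r^{(\gamma-3)/2}\bigr).$$
Both terms sum geometrically to $O(n^{3/2})$. ∎

**Lemma 4.4.** *All collapses in a given sequence of reductions can be computed in $O(n^2)$ time.*

*Proof.* It suffices to compute the vectors $c$ from Lemma 4.2. Eliminating auxiliary vertices does not change the solutions at surviving vertices, and it commutes with contracting edges between surviving vertices. We may therefore compute in the original weighted scaffold, using contractions only.

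Consider the next $b\le\lceil\sqrt n\rceil$ edges $e_1,\dots,e_b$ to be collapsed. They form a forest, so their signed incidence vectors $\chi_1,\dots,\chi_b$ are independent. Solve $Lg_i=\chi_i$ for all $i$ by Lemma 4.3.

By (1), the matrix $(\chi_i^{\mathsf T}g_j)$ has positive definite symmetric part. From its LU factorization, in $O(b^3)$ total time, we find for every $j$ coefficients $f_{ij}$ such that $c_j=\sum_{i\le j}f_{ij}g_i$ satisfies
$$\chi_i^{\mathsf T}c_j=0\quad(i<j),\qquad \chi_j^{\mathsf T}c_j=1.$$
Thus $c_j$ is a function on the graph with $e_1,\dots,e_{j-1}$ contracted. Its Laplacian there is a multiple of $\chi_j$, so it is the required vector.

We compute all $c_j$ by applying Lemma 4.3 to $Lc_j=\sum_i f_{ij}\chi_i$, and then contract the batch. There are $O(\sqrt n)$ batches. ∎

## 5 Two Steps per Vertex

Fix isotopic embeddings $\Gamma_0,\Gamma_1$ of $G$, and arbitrary collapses of $e=uv$ with results $\Gamma_0',\Gamma_1'$. Let $M$ be a morph of $H=G/e$ from $\Gamma_0'$ to $\Gamma_1'$, with directions $\sigma_1,\dots,\sigma_k$. The *offset* of a drawing of $G$ is the displacement of $e$ from $v$ to $u$. Let $e_0,e_1$ be the offsets of $\Gamma_0,\Gamma_1$.

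Following Alamdari et al. [1], we keep $u$ in a small sector near $v$ during $M$. The offset may then end in the wrong direction, which costs Chambers et al. an extra step. We instead tilt the collapses slightly, and let the steps of $M$ absorb the error.

### 5.1 Windows

Let $a_1,\dots,a_r$ be the other darts leaving $u$, and $b_1,\dots,b_s$ those leaving $v$, each listed counterclockwise starting after $e$. In an embedding of $H$, they all become vectors leaving $w$, some of which may coincide. The directions of the vectors $-a_i$ and $b_j$ are *unsafe*. A nonzero vector with any other direction is *safe*.

Assume for now that $r+s>0$. Real angles $\alpha_i,\beta_j$ for the vectors $a_i,b_j$ are *normal* if
$$\alpha_1\le\dots\le\alpha_r\le\beta_1\le\dots\le\beta_s\le\alpha_1+2\pi,\qquad \alpha_r-\alpha_1<2\pi,\qquad\beta_s-\beta_1<2\pi.$$
Their *window* is the open interval $I=(I^-,I^+)$, where
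$$I^-=\max\{\alpha_r-\pi,\ \beta_s-2\pi\},\qquad I^+=\min\{\alpha_1+\pi,\ \beta_1\}.$$
If $r=0$ or $s=0$, omit the undefined terms. The window is non-empty, has length at most $2\pi$, and contains no unsafe direction. Normal angles remain normal when followed continuously along $M$, because distinct darts leaving $w$ never have the same direction.

For a horizontal step, partition the real line into *cells*: the multiples of $\pi$ and the open intervals between them. A nonvanishing vector of constant height keeps its angle in one cell.

**Lemma 5.1.** *There are normal angles, varying continuously along $M$, whose initial window contains an angle of $e_0$ and whose final window contains an angle of $e_1$.*

*Proof.* Consider either collapse, in coordinates where the offset has angle $0$. Choose $\alpha_i\in(-\pi,\pi)$ and $\beta_j\in(0,2\pi)$. Each angle stays in its cell, so these bounds still hold at $t=1$.

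If $\beta_1<\alpha_r$ at $t=1$, then $0<\beta_1<\alpha_r<\pi$. Since $u$ approaches $v$ from the right, the edges $a_r$ and $b_1$ would cross for $t$ near $1$. Thus $\alpha_r\le\beta_1$, and symmetrically $\beta_s\le\alpha_1+2\pi$. So the final angles are normal, and their window contains $0$.

Follow the angles obtained from $\Gamma_0$ along $M$. We claim that they end at the angles obtained from $\Gamma_1$, up to a common multiple of $2\pi$. Normality determines all consecutive differences from the directions, with one exception: if all the darts coincide, then $\beta_1-\alpha_r$ could be $0$ or $2\pi$. In that case $r=s=1$, and the two darts form a triangle with $e$. The orientation of this triangle determines which value occurs, and it is the same in $\Gamma_0$ and $\Gamma_1$. ∎

**Lemma 5.2.** *There are vectors $o_0,\dots,o_k$ and scalars $\nu_i$ with $o_i-o_{i-1}=\nu_i\sigma_i$ such that:*

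- *the linear interpolation from $o_{i-1}$ to $o_i$ is safe throughout step $i$;*
- *the segment $[e_0,o_0]$ is safe for $\Gamma_0'$, and the segment $[o_k,e_1]$ is safe for $\Gamma_1'$.*

*Proof.* If $r=s=0$, use a constant vector parallel to neither $e_0$ nor $e_1$. Otherwise, define the *core* of the window as the relative interior of
$$\bigl[\max\{I^-,\,I^+-\pi\},\ \min\{I^+,\,I^-+\pi\}\bigr].$$
The core is a non-empty open interval or a single point, and it lies in $I$. Each of its angles differs by less than $\pi$ from every angle in $I$. By Lemma 5.1, the second property therefore holds if $o_0$ and $o_k$ point into the respective cores.

Choose $o_0$ pointing into the initial core, and suppose step $i$ is horizontal. Each endpoint of the core stays in its cell during this step, so the set of cells meeting the core does not change. Choose $o_i$ pointing into the new core, in the same cell as $o_{i-1}$, and scale it to have the same height. If that cell is a point, take $o_i=o_{i-1}$.

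Membership in $I$ is a conjunction of strict comparisons between the angle of the interpolated vector and angles of vectors $-a_j$ or $b_j$. All these comparisons hold at both ends of the step. If the two angles lie in different cells, their order cannot change. If they lie in the same open cell, their order is the sign of a determinant that is affine in time. Hence the interpolated vector points into $I$ throughout. ∎

### 5.2 Restoring the Edge

**Lemma 5.3.** *If $M$ is spanning, then there is a spanning morph from $\Gamma_0$ to $\Gamma_1$ with $k+2$ steps.*

*Proof.* Let the two collapses move each vertex $z$ by $-c(z)e_0$ and $-c'(z)e_1$. Then $c(u)-c(v)=c'(u)-c'(v)=1$. For small $\varepsilon>0$, perform the following steps.

1. Move each vertex $z$ by $-c(z)(e_0-\varepsilon o_0)$. The offset becomes $\varepsilon o_0$.
2. Run $M$, with $v$ in the role of $w$, after adjusting its speeds. For each $z\ne u$, express $\varepsilon(c'(z)o_k-c(z)o_0)$ in two fixed independent directions of $M$, and add the coefficients to the speeds of $z$ in those steps. In step $i$, give $u$ the speed of $v$ plus $\varepsilon\nu_i$. The offset after that step is $\varepsilon o_i$.
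3. Move each vertex $z$ by $c'(z)(e_1-\varepsilon o_k)$.

The error terms cancel, so these $k+2$ parallel steps lead exactly from $\Gamma_0$ to $\Gamma_1$. It remains to show that the clearance stays positive. We use the following estimate, for $\rho\le1/10$.

> $(\ast)$ Suppose every vertex of a drawing of $G$ is within $\rho^3$ of its place in an embedding of $H$ with clearance at least $\rho$. If the offset $o$ makes an angle of at least $\rho$ with every unsafe direction of that embedding, then the drawing has clearance at least $\rho|o|/4$.

Indeed, a vertex and a vertex or edge that are disjoint in $H$ remain at distance at least $\rho-2\rho^3$. The remaining pairs consist of one end of $e$ and either the other end or an edge leaving it. Such an edge has turned by at most $\rho/2$, so these distances are at least $|o|\sin(\rho/2)$. This proves $(\ast)$.

Now choose $\rho\le1/10$ so small that:

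- $M$ has clearance at least $\rho$;
- all safe vectors in Lemma 5.2 have length at least $\rho$ and make angles of at least $\rho$ with the unsafe directions;
- all of $|c(z)|,|c'(z)|,|e_0|,|e_1|,|o_i|,|\sigma_i|$ are at most $1/\rho$, and the two chosen directions have determinant at least $\rho$ in absolute value;
- both collapses have clearance at least $\rho(1-t)$ at time $t$.

Such a $\rho$ exists by compactness, using $(\ast)$ near $t=1$ for the last condition.

Let $\varepsilon\le\rho^{14}$. By Cramer's rule, each vertex stays within $\varepsilon\rho^{-6}\le\rho^8$ of its position in the motion with $\varepsilon=0$. Thus $(\ast)$ applies throughout the middle $k$ steps.

In the first step, for $t\le1-\rho^6$, the clearance is at least $\rho^7-2\rho^8$. For larger $t$, every vertex is within $\rho^4+\rho^8$ of its place in $\Gamma_0'$. The offset $(1-t)e_0+t\varepsilon o_0$ is a point of $[e_0,o_0]$ scaled by a factor of at least $\varepsilon$, so $(\ast)$ applies again. The last step is symmetric. The clearance is therefore always at least $\varepsilon\rho^2/4$. ∎

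In our recursion, this construction takes $O(n)$ time. It changes or creates $O(n)$ speeds, and the window depends on only four darts, so the vectors $o_i$ take $O(k)$ time.

We can also find $\rho$ in $O(n)$ time. The recursive call supplies a lower bound on the clearance of $M$. During a spring collapse, each scaffold face keeps at least $1-t$ times its area, and each edge is longest at $t=0$ or $t=1$; this bounds the altitudes. Finally, each of the $O(k)$ relevant angles can be bounded in constant time. If two horizontally moving vectors have heights of the same nonzero sign, their determinant is affine and nonvanishing. Otherwise their heights and maximum lengths already bound the angle.

## 6 Pockets and Loops

**Lemma 6.1.** *Let $Z$ be a set of $m\ge1$ isolated vertices of $\Gamma$ with distinct targets. Suppose each vertex of $Z$ shares a face of $\Gamma-Z$ with its target, and that face is the bijective image of a convex subset of the plane. Then $2m-1$ steps move $Z$ to the targets.*

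*Proof.* Work in the convex sets. Move $m-1$ vertices one at a time to parking spots, move the last vertex straight to its target, and then move the parked vertices to their targets.

Choose the spots in order. The spot for $z$ must avoid all starts and targets, and the segments already planned, including that of the last vertex. It must also avoid each line through the start or target of $z$ and another start, target, or earlier spot. These $O(m)$ constraints prevent all collisions, and a point satisfying them can be found in $O(m)$ time. ∎

To restore the contents $Z$ of a pocket, carry them through the recursive morph at fixed barycentric coordinates in the triangle, and then apply Lemma 6.1. The steps remain parallel, and no other vertex can enter the triangle. This adds $2m-1$ steps and takes $O(mn)$ time.

The next lemma extends the morph between "zippers" in [4].

**Lemma 6.2.** *Isotopic terminal embeddings have a spanning morph with at most $2n$ steps. If $n\ge3$, then $2n-3$ steps suffice up to translation.*

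*Proof.* Call the vertices with loops *anchors*. If there are none, choose any one vertex as an anchor. Let $m$ be the number of other vertices.

If there is one anchor, translate the whole drawing so that it reaches its target, using two steps in independent directions.

If there are several anchors, their loops lift to parallel lines, say horizontal, in the same order in both embeddings. Move the anchors vertically to their target heights, and then horizontally to their targets. Each non-loop edge joins consecutive lines. Whether two such edges cross depends only on the order of their ends, so no crossing appears. Carry the isolated vertices along by the induced affine maps of the strips.

Now ignore the $m$ non-anchors. Every face is a triangle, a parallelogram, a flat annulus, or the punctured torus. Each is the bijective image of a convex set: use a half-open parallelogram for an annulus, and $[0,1)^2\setminus\{0\}$ for the punctured torus. If $m>0$, finish with Lemma 6.1.

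The total is $2+\max\{0,2m-1\}$ steps. With several anchors we have $m\le n-2$. With one anchor, the first two steps are translations. Both bounds follow. ∎

**Theorem 6.3.** *Given two isotopic geodesic embeddings of any $n$-vertex graph on the flat torus, as specified in Section 2.1, we can compute a morph between them with at most $2n$ parallel linear steps in $O(n^2)$ time.*

*Proof.* Build a weighted scaffold for each input, choose the reductions, and compute all collapses by Lemma 4.4. By Lemma 4.2, the two embeddings remain isotopic at every level.

Morph the terminal embeddings by Lemma 6.2, obtaining the necessary lifts by traversing the scaffolds. Then undo the reductions in reverse order. Each restored vertex costs at most two steps and $O(n)$ time.

The constructions of this section also supply the clearance bounds needed in Section 5, within the same time. They consist of affine motions of triangles and strips, and of single-vertex moves within convex sets. ∎

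## 7 The Last Three Steps

In this section, all morphs are up to translation. In particular, a one-vertex graph needs no steps.

### 7.1 Two or Three Vertices

**Lemma 7.1.** *In the setting of Section 5, two steps suffice for $G$ if $H$ has one vertex. Three steps suffice if $H$ has two vertices and $M$ has one step.*

*Proof.* In the first case, use the proof of Lemma 5.3 with $k=0$. The uncorrected error is a translation.

In the second case, add translations so that $v$ is stationary in both collapses and in $M$. Let the other vertex $z$ of $H$ move by $\sigma$, and write $o_1=o_0+\nu\sigma$, taking $\nu=0$ if $\sigma=0$. Instead of adjusting speeds, replace $\sigma$ with the solution $\sigma'$ of
$$\sigma'=\sigma+\varepsilon\bigl(c'(z)(o_0+\nu\sigma')-c(z)o_0\bigr),$$
and replace $o_1$ with $o_0+\nu\sigma'$. The middle step is still parallel, and the errors cancel. Since $\sigma'=\sigma+O(\varepsilon)$, the same clearance argument applies for small $\varepsilon$. ∎

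**Lemma 7.2.** *Two steps suffice if $n=2$, and four if $n=3$. If $n=3$ and the embeddings are disconnected or non-contractible, then three steps suffice.*

*Proof.* Let $n=2$. We first show that one step suffices if there is a loop or there are no edges.

With no edges, hold one vertex at the origin and move the other within $[0,1)^2\setminus\{0\}$. If $w$ has a loop, hold $w$ fixed. The other vertex starts and ends in the same convex face of the lifted loops at $w$. Its non-loop edges end on the boundary of this face, and whether they cross depends only on the order of their ends. So it can move straight to its target.

Every other two-vertex graph has a collapsible edge, and Lemma 7.1 gives two steps.

Let $n=3$. If the graph is terminal or has a pocket, Section 6 gives at most three steps. Otherwise it has a collapsible edge, and Lemmas 2.1 and 5.3 give four steps. Lemma 7.1 improves this to three whenever some $G/e$ has a loop or no edges. This covers graphs with a loop.

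If $G$ has no loop, then each triangle uses all three vertices. A triangle cannot contain a translate of one of its corners, since it would then contain a translate of itself. So every edge is collapsible. The improvement therefore also covers graphs with parallel edges and disconnected graphs.

The only remaining case is a non-contractible 3-cycle. Its total turning angle is zero [17], so its three directed edges have real angles that differ pairwise by less than $\pi$. We can thus choose coordinates in which all three point upward.

Move the vertices horizontally onto a closed geodesic. This preserves the horizontal order of the lifts. Indeed, a translate $C+t$ of a lift $C$ lies on the same side of $C$ as $C+jt$ for all $j\ge1$, and for large $j$ that side is determined by $t$ and the homology class. Straighten both embeddings in this way, and use one more step to slide the vertices along the geodesic. ∎

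### 7.2 Needles

For connected contractible graphs, we save a step by first making the drawing thin. A lift $K$ of such an embedding is a finite plane graph. A linear projection $P$ of rank one *flattens* $K$ if, for every $t\in[0,1]$, the set $((1-t)\mathrm{Id}+tP)K$ is disjoint from its nonzero integer translates. By compactness, this property survives small perturbations of $P$.

Given a horizontal direction, let $\widehat K$ be the set obtained by filling each horizontal slice of $K$ to an interval.

**Lemma 7.3.** *If $\widehat K$ is disjoint from its nonzero integer translates, then some projection with horizontal kernel flattens $K$.*

*Proof.* Two translates of $\widehat K$ have the same order on all horizontal lines that meet both. This relation is acyclic, by a familiar argument (compare [12]). In a shortest cycle, take the member whose top is lowest. Both of its neighbors meet the horizontal line through that top, so it could be omitted.

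Let $R$ be the set of lattice vectors $q$ for which $\widehat K+q$ is to the right of $\widehat K$. By acyclicity, no convex combination of vectors in $R$ is zero. We seek $s$ such that $q_x>sq_y$ for all $q\in R$. This is automatic when $q_y=0$, so assume that $K$ has positive height.

The set $R$ lies in a horizontal strip, and only finitely many of its vectors have $q_x$ below any given bound. By Dirichlet's approximation theorem, it contains vectors with arbitrarily large $q_x$.

Suppose $q,q'\in R$ satisfy $q_y>0>q'_y$ and $q_x/q_y\le q'_x/q'_y$. Then $0$ lies in the convex hull of $q$, $q'$, and a sufficiently distant vector of $R$, which is impossible. Hence every ratio $q'_x/q'_y$ is less than every ratio $q_x/q_y$. The relevant extreme ratios are attained, so $s$ exists.

Put $P(x,y)=(sy,y)$. For $q\in R$, consider points of $K+q$ and $K$ at equal height. Their horizontal difference changes affinely from a positive value to $q_x-sq_y>0$, so they never meet. ∎

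**Lemma 7.4.** *If $K$ has four vertices, then some projection flattens it.*

*Proof.* Filling the bounded faces of $K$ keeps it disjoint from its translates, because no translate fits inside such a face. If $K$ is a 4-cycle, we may therefore add an interior diagonal. Now either some vertex $z$ is adjacent to all others, or $K$ is a path.

In the first case, one of the three edges at $z$ spans a line that does not have the other two strictly on the same side. Make this line horizontal. The edges at $z$ and the filled triangles at $z$ cover $K$, and every horizontal slice of their union is an interval. So Lemma 7.3 applies.

Let $K$ be a path $abcd$. If its directed edges lie in a closed half-plane, then $\widehat K=K$ for a suitable direction. Otherwise they positively span the plane. After possibly reversing the path, choose affine coordinates with
$$a=(1,0),\quad b=(0,0),\quad c=(0,1),\quad d=(\ell,h),\qquad 0<\ell\le1,\quad h<1.$$
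Since $cd$ misses $ab$, we have $h>0$. Then $\widehat K=K\cup D$, where $D$ is the filled triangle with corners $c$, $d$, and $(0,h)$.

If two translates of $\widehat K$ meet, then some $K+q$ with $q\ne0$ meets $D$. Every point of $K+q$ has a non-descending path to $c+q$. Such a path cannot leave $D$ without meeting $K$, so $c+q\in D$. But then $bc+q$ meets $ab$, a contradiction. Lemma 7.3 applies again. ∎

**Lemma 7.5.** *Five steps suffice for connected contractible embeddings with four vertices.*

*Proof.* Choose a collapsible edge $e=uv$, and collapse it in both embeddings by Lemma 4.2. The graph $H=G/e$ is a path or a triangle. Let $K$ be a lift of $\Gamma_0$ and $K'$ a lift of $\Gamma_1'$. Translate so that $v$ and $w$ stay at the origin.

Choose projections $P$ and $P'$ that flatten $K$ and $K'$. For $K'$, Lemma 7.3 applies to any direction if $H$ is a triangle. If $H$ is a path, use a direction in which it is strictly monotone. After a perturbation, $\ker P$ is not parallel to $e$, and the two images are distinct lines.

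Take the image of $P$ as the $x$-axis and the image of $P'$ as the $y$-axis. Let $m\in\ker P$ have $y$-coordinate $1$, and let $m'\in\ker P'$ have $x$-coordinate $1$. Let $\varphi$ be the linear functional that vanishes along $e$ and has $\varphi(m)=1$.

*The first step.* For small $\eta>0$, move $K$ linearly to $K_\eta=(P+\eta m\varphi)K$. This step is parallel to $m$. The intermediate linear maps have determinant $1-t+t\eta>0$, and they are within $O(\eta)$ of $(1-t)\mathrm{Id}+tP$. So the step is a morph on the torus.

*A shrinking collapse.* Describe plane drawings of $H$ by pairs of coordinate functions, taken from the two-dimensional space of functions on $V(H)$ that vanish at $w$. The values of $\varphi$ on $K$ define one such function, which we also call $\varphi$.

The collapse of $K$, mapped by $P+\eta m\varphi$, is a horizontal collapse of $K_\eta$ in the plane. Let $\Xi$ be the set of functions $\xi$ for which $(\xi,\eta\varphi)$ is an embedding with the same horizontal orders as its result. This is a non-empty open cone, independent of $\eta$ and invariant under adding multiples of $\varphi$. If $\varphi\neq0$, it therefore contains an open half-plane bounded by $\mathbb R\varphi$.

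For any fixed $\xi\in\Xi$, the linear motion from $K_\eta$ to $X=(\eta\xi,\eta\varphi)$ preserves horizontal orders for $t<1$. It stays within $O(\eta)$ of the segment $PK$, so it is a collapse on the torus.

*Two steps for $H$.* Write $P'K'=(0,\psi)$, and put $Y=(0,\psi)+\eta\xi m'$. The motion from $X$ to $Y$ is vertical and stays within $O(\eta)$ of $P'K'$. The motion from $Y$ to $K'$ is parallel to $m'$ and stays within $O(\eta)$ of the reversed flattening of $K'$. So different lifts never meet. It remains to choose $\xi$ so that a single lift stays embedded.

If $H$ is a path, choose $\xi\in\Xi$ strictly monotone along it. If $\varphi\ne0$, this is possible because the strictly monotone functions form a non-empty open set closed under negation. If $\varphi=0$, every member of $\Xi$ is strictly monotone. The two steps preserve the strictly monotone functions $\eta\xi$ and $\psi$, respectively, so both are morphs.

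If $H$ is a triangle, then $\varphi\ne0$. By perturbing $\ker P'$, we may assume that $\psi$ and $\varphi$ are independent. The triangles $X$ and $K'$ have the same orientation. The triangle $Y$ also has this orientation for all $\xi$ in an open half-plane bounded by $\mathbb R\psi$, and that half-plane meets $\Xi$. For such $\xi$, the signed area never vanishes.

These two steps form a spanning morph of $H$. Lemmas 2.1 and 5.3 give four steps from $K_\eta$ to $\Gamma_1$, and so five in all. ∎

## 8 Spirals and the Exact Bound

Our lower bound uses the rotation argument from the planar setting [1, 2]. On the torus, loops provide a direction that cannot rotate, and this makes the count exact.

**Lemma 8.1.** *For every $n\ge3$, there are two isotopic cellular embeddings with $n$ vertices such that every piecewise-linear morph between them has at least $2n-3$ linear steps, parallel or not. The total number of vertex moves is $\Omega(n^2)$.*

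*Proof.* Put $v_0$ at the origin, with a horizontal and a vertical loop. We draw a path $v_0v_1\cdots v_{n-1}$ into the open unit square.

Let $\eta=\pi/(12n)$. Place $v_1$ at angle $\pi/3$, and place $v_2$ just left of the midpoint of $v_0v_1$. For $i\ge2$, place $v_{i+1}$ inside the triangle $v_{i-2}v_{i-1}v_i$ and close to $v_{i-1}$. These triangles are nested, so the path is simple. We can choose the points so that it turns left by more than $\pi-\eta$ at every interior vertex.

Call this embedding $\Gamma_1$. Obtain $\Gamma_0$ by reflecting the path in the diagonal of the square. Both paths are arcs entering a disk from the same corner, so the embeddings are isotopic.

During any morph, the angle of $v_0v_1$ stays in $(0,\pi/2)$, and every turning angle stays in $(-\pi,\pi)$. Adding these angles gives a continuous real angle for each edge $v_{i-1}v_i$. Its net increase is at least
$$\pi/6+2(i-1)(\pi-\eta)>(2i-2)\pi.$$

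In a linear step, the displacement of an edge traces a segment that avoids the origin, so it rotates by less than $\pi$. Thus at least $2i-1$ steps move an endpoint of $v_{i-1}v_i$. Take $i=n-1$ for the first claim, and sum over $i$ for the second. ∎

In particular, the running time in Theorem 6.3 is optimal for any algorithm that lists the vertex trajectories.

**Theorem 8.2.** *Let $n\ge4$. Any two isotopic geodesic embeddings of an $n$-vertex graph on the flat torus are connected by a morph with at most $2n-3$ parallel linear steps. For every such $n$ this bound is best possible, even for cellular embeddings and arbitrary linear steps.*

*Proof.* The lower bound is Lemma 8.1. By Lemma 2.1, it suffices to prove the upper bound up to translation. We use induction and Lemma 3.1. By Lemma 7.2 and the induction hypothesis, $2j-2$ steps suffice for every graph with $j<n$ vertices.

If the graph is terminal, apply Lemma 6.2. If it has a pocket with $m$ vertices, we need at most
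$$2(n-m)-2+(2m-1)=2n-3$$
steps.

Otherwise it has a collapsible edge $e$. If $n=4$ and the embeddings are connected and contractible, apply Lemma 7.5. In every other case, $2(n-1)-3$ steps suffice for $G/e$. For $n\ge5$ this is the induction hypothesis. For $n=4$ it follows from Lemma 7.2, because $G/e$ is still disconnected or non-contractible. Lemmas 2.1 and 5.3 add two steps, for a total of $2n-3$. ∎

## 9 Conclusions and Open Questions

Isotopy is the only obstruction to morphing graphs on the flat torus, and for $n\ge4$ the worst case takes exactly $2n-3$ steps. Our quadratic-time algorithm comes within three steps of this bound. We have not analyzed the time needed for the constructions in Section 7.

The spirals in Lemma 8.1 are not essentially 3-connected. What is the best constant for triangulations?

Like the morphs of Chambers et al., ours bring vertices extremely close together, and our running time counts exact operations on real numbers. We do not know whether $2n+O(1)$ steps can be achieved with coordinates of polynomial bit length.
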